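\documentclass[leqno,english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\O{\mathcal O}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical coherent states in logNLS]{Supercritical coherent states in the logarithmic Schr\"odinger equation}
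\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the semiclassical limit of coherent states for the defocusing logarithmic Schr\"odinger equation with an external potential, when the coupling constant $\kappa=\lambda\eps^\alpha$ is supercritical, $0\le\alpha<1$. Whatever its envelope, the state behaves until the first caustic like a cloud of classical particles leaving one point with Maxwellian momenta, at a temperature equivalent to $\kappa\log(\kappa/\eps)$. We prove this in phase space with a sharp rate and, if $\alpha>0$, strongly in $L^1$ for the position density. As a consequence, the wave packet follows the classical trajectory if and only if $\kappa\log(1/\eps)\to0$. For Gaussian envelopes and $0<\alpha<1$, we approximate the wave function in $L^2$ to any order, and show that the threshold for the Gaussian approximation is $\alpha=2/3$.
\end{abstract}
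\maketitle

\section{Introduction}

We study the limit $\eps\to0$ in
\begin{equation}\label{eq:nls}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps=V(x)\psi^\eps+\kappa\,\psi^\eps\log|\psi^\eps|^2,\qquad t\ge0,\ x\in\R^d,
\end{equation}
in any dimension $d\ge1$, when the initial datum is a coherent state,
\begin{equation}\label{eq:CI}
\psi^\eps(0,x)=\eps^{-d/4}u_0\Big(\frac{x-q_0}{\sqrt\eps}\Big)e^{ip_0\cdot(x-q_0)/\eps}.
\end{equation}
The real coupling constant $\kappa$ depends on $\eps$, the main example being $\kappa=\lambda\eps^\alpha$. The envelope $u_0$ belongs to $\Sigma=\{f\in H^1(\R^d),\ |x|f\in L^2(\R^d)\}$, and $\|u_0\|_{L^2}=1$. This normalization costs nothing, since the size of the datum only affects the dynamics through a time dependent phase.

\begin{hyp}
The function $V$ belongs to $C^\infty(\R^d;\R)$, and each of its derivatives of order at least two is bounded.
\end{hyp}

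We write $\Phi_t$ for the flow of $\dot q=p$, $\dot p=-\nabla V(q)$, and $(q(t),p(t))=\Phi_t(q_0,p_0)$.

The model \eqref{eq:nls} is due to Bia{\l}ynicki-Birula and Mycielski \cite{BM}. If $\kappa=0$, the solution remains a wave packet of width $\sqrt\eps$ centered at $(q(t),p(t))$; see \cite{Hag}. Carles and Dong \cite{CD} showed that this picture persists for $\alpha\ge1$. The envelope obeys a linear equation if $\alpha>1$, and a nonlinear one in the critical case $\alpha=1$. Curely and Hari \cite{CuHa} then built a variational Gaussian approximation, again for $\alpha=1$. The supercritical case $\alpha<1$ is left in \cite{CD} as seemingly out of reach, together with its analogue for power nonlinearities \cite{CFK}. The supercritical results that we know of are of a different nature. They concern smooth Hartree kernels \cite{CC}, power nonlinearities in r\'egimes where the Wigner measure still evolves linearly \cite{Ath}, or data prepared on a soliton \cite{AS}.

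In this paper we treat the supercritical case for the defocusing equation:
\begin{equation}\label{eq:super}
0<\kappa\lesssim1,\qquad \kappa/\eps\to\infty.
\end{equation}
This includes $\kappa=\lambda\eps^\alpha$ for $\lambda>0$ and $0\le\alpha<1$.

The mechanism at work is related to the large time dynamics found by Carles and Gallagher \cite{CG}: for $V=0$ and $\eps=1$, the rescaled density of every solution converges weakly to the same Gaussian. Ferriere \cite{Fe} obtained a rate in the Wasserstein distance $W_1$, uniformly in the Planck constant. After a change of scale, his theorem yields the weak limit of the position density in Theorem~\ref{theo:main} when $V=0$. In the presence of a potential we rely on a stronger, entropic, form of this relaxation, which we prove along the way.

\subsection{Emergence of a temperature}

The error estimates in \cite{CD} rest on an inequality of Cazenave and Haraux \cite{CH}, which produces a factor $e^{2|\kappa|t/\eps}$. They give no information for $\alpha<1$, and indeed the packet then loses its shape. In hydrodynamical terms, \eqref{eq:nls} describes an isothermal gas with sound speed $\sqrt\kappa$. A cloud of size $\sqrt\eps$ blows apart on the time scale
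\begin{equation*}
h=\sqrt{\eps/\kappa}.
\end{equation*}
On that scale the effective Planck constant is also $h$. One thus faces a compressible Euler flow with large data, where dispersive shocks are to be expected.

The outcome can nevertheless be guessed. Suppose that each component of the momentum acquires a variance $\theta$. At times of order one the cloud has size $\sqrt\theta$. The nonlinear energy $\kappa\int|\psi^\eps|^2\log|\psi^\eps|^2$ has therefore dropped by about $\frac d2\kappa\log(\theta/\eps)$, while the kinetic energy has gained $\frac d2\theta$. We \emph{define} the temperature $\theta$ as the solution larger than $\kappa$ of
\begin{equation}\label{eq:theta}
\theta=\kappa\log\frac\theta\eps,\qquad\text{and we set}\qquad L=\frac\theta\kappa\sim\log\frac\kappa\eps .
\end{equation}
For $\kappa=\lambda\eps^\alpha$, we have $\theta\sim\lambda(1-\alpha)\eps^\alpha\log\frac1\eps$. Let $G$ be a standard Gaussian vector in $\R^d$, and let
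\begin{equation*}
\mathcal M^\eps(t)=\text{the law of }\Phi_t\big(q_0,p_0+\sqrt\theta\,G\big).
\end{equation*}
We denote the position marginal of $\mathcal M^\eps(t)$ by $\rho^\eps_{\rm cl}(t)$. Neither depends on $u_0$.

Two times are attached to this family of trajectories. Let $q(t)+X(t,\xi)$ be the position component of $\Phi_t(q_0,p_0+\xi)$, and $B(t)=\d_\xi X(t,0)$, so that
\begin{equation*}
\ddot B+\Omega(t)B=0,\quad B(0)=0,\quad\dot B(0)=I,\qquad\text{where }\Omega(t)=\nabla^2V(q(t)).
\end{equation*}
The first conjugate time along $q$, and the first caustic time of the whole family, are
\begin{equation*}
T_*=\inf\{t>0,\ \det B(t)=0\},\qquad
T_c=\sup\Big\{T,\ \sup_{0<t\le T,\ \xi\in\R^d}t\,\big|(\d_\xi X(t,\xi))^{-1}\big|<\infty\Big\}.
\end{equation*}
If $\nabla^2V\le\omega_0^2I$, the Riccati comparison principle gives $\pi/\omega_0\le T_c\le T_*$. The two times coincide if $V$ is quadratic, and they are infinite if $V$ is concave.

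\subsection{Main results}

We describe $\psi^\eps$ in phase space by its Husimi function
\begin{equation*}
\mathcal H^\eps(t,x,\xi)=\frac1{(2\pi\eps)^d}\Big|\int g_\eps(x'-x)e^{-i\xi\cdot x'/\eps}\psi^\eps(t,x')dx'\Big|^2,\quad g_\eps(x)=\frac{e^{-|x|^2/(2\eps)}}{(\pi\eps)^{d/4}}.
\end{equation*}
This is a probability density, whose weak limits are the Wigner measures of $\psi^\eps(t)$ (see \cite{LP}). We write $W_2$ for the quadratic Wasserstein distance, and $H(\cdot|\cdot)$ for the relative entropy. We begin with an elementary bound, valid for both signs of $\kappa$.

\begin{proposition}[Maximal spreading]\label{prop:spread}
Let $u_0\in\Sigma$ and $|\kappa|\ge2\eps$. There is $C$, independent of $\eps$ and $\kappa$, such that for all $t\ge0$,
\begin{equation*}
\|(x-q(t))\psi^\eps(t)\|_{L^2}^2+\|(-i\eps\nabla-p(t))\psi^\eps(t)\|_{L^2}^2\le Ce^{Ct}|\kappa|\log\frac{|\kappa|}\eps.
\end{equation*}
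\end{proposition}

Our main result says that under \eqref{eq:super} this spreading always takes place, and follows a universal law. The envelope is allowed to depend on $\eps$, provided that
\begin{equation}\label{eq:class}
\|u_0\|_{L^2}=1,\qquad\|yu_0\|_{L^2}^2+\frac\eps\kappa\|\nabla u_0\|_{L^2}^2+\int|u_0|^2\log|u_0|^2\le M
\end{equation}
for a fixed $M$. Every fixed normalized $u_0\in\Sigma$ is admissible.

\begin{theorem}[Maxwellian law]\label{theo:main}
Assume \eqref{eq:super} and \eqref{eq:class}, and let $0<t_0<T$. The following estimates hold for small $\eps$, uniformly for $t\in[t_0,T]$, with constants which depend on $u_0$ only through $M$.

\noindent$(1)$ If $T<T_c$, then
\begin{align}
W_2\big(\mathcal H^\eps(t),\mathcal M^\eps(t)\big)&\lesssim\sqrt\kappa=\frac{\sqrt\theta}{\sqrt L},\label{eq:mainW}\\
\frac12\big\||\psi^\eps(t)|^2-\rho^\eps_{\rm cl}(t)\big\|_{L^1}^2\le H\big(|\psi^\eps(t)|^2\,\big|\,\rho^\eps_{\rm cl}(t)\big)&\lesssim\frac1L+\kappa\|\nabla^3V\|_{L^\infty}^2.\label{eq:mainH}
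\end{align}
$(2)$ If $\theta\to0$ (as is the case for $0<\alpha<1$) and $T<T_*$, then
\begin{equation*}
W_2\big(\mathcal H^\eps(t),\mathcal M^\eps(t)\big)\lesssim\sqrt\kappa+\theta=o(\sqrt\theta).
\end{equation*}
Here $\mathcal M^\eps(t)$ may be replaced by the law of $(q(t),p(t))+\sqrt\theta\,(B(t)G,\dot B(t)G)$.
\end{theorem}

Since $\mathcal M^\eps$ has width $\sqrt\theta$, the theorem identifies the profile of the packet. It also locates the exact coupling at which classical point dynamics breaks down.

\begin{corollary}[Threshold for Newton's law]\label{cor:newton}
Let $u_0\in\Sigma$ be fixed. Assume \eqref{eq:super}, and that $\kappa\log\frac1\eps\to\Theta\in[0,\infty]$.

\noindent$(1)$ If $\Theta=0$, the Wigner measure is the Dirac mass at $(q(t),p(t))$ for all $t\ge0$.

\noindent$(2)$ If $0<\Theta<\infty$ and $0<t<T_c$, the Wigner measure is the law of $\Phi_t(q_0,p_0+\sqrt\Theta G)$, and $|\psi^\eps(t)|^2$ converges strongly in $L^1$ to its position marginal.

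\noindent$(3)$ If $\Theta=\infty$ (for instance if $\alpha=0$), then $\psi^\eps(t)\to0$ in $L^2_{\rm loc}$ for $0<t<T_c$.
\end{corollary}

For Gaussian envelopes we can describe the wave function itself. Let $\psi^\eps_G$ solve \eqref{eq:nls}--\eqref{eq:CI} with $V$ replaced by its second order Taylor polynomial at $q(t)$. This is a Gaussian, determined by the ordinary differential equation \eqref{eq:A}. For $\alpha=1$, it is the approximation used in \cite{CD}.

\begin{theorem}[Gaussian envelopes]\label{theo:gauss}
Let $\kappa=\lambda\eps^\alpha$ with $\lambda>0$ and $0<\alpha<1$. Let $u_0(y)=b_0e^{-y\cdot a_0y/2}$ be normalized, where $a_0$ is a complex symmetric matrix with $\RE a_0>0$.

\noindent$(1)$ There are real polynomials $r_k,\varphi_k$ in $x$, of degree at most $k+2$, whose coefficients solve linear ordinary differential equations, such that for $T<T_*$ and $n\ge2$,
\begin{equation*}
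\sup_{t\in[0,T]}\Big\|\psi^\eps-\psi^\eps_G\exp\Big(\chi^\eps\sum_{k=1}^n\big(r_k+\frac i\eps\varphi_k\big)\Big)\Big\|_{L^2}\lesssim\eps^{n\alpha/4-1}.
\end{equation*}
The cutoff $\chi^\eps$ equals one except on a set where the mass of $\psi_G^\eps$ is $\O(\eps^\infty)$.

\noindent$(2)$ If $\alpha>2/3$ and $T<T_*$, then
\begin{equation*}
\sup_{t\in[0,T]}\|\psi^\eps(t)-\psi_G^\eps(t)\|_{L^2}\lesssim\eps^{3\alpha/2-1}|\log\eps|^{3/2}\longrightarrow0.
\end{equation*}
If $\alpha\le2/3$, then $\langle\psi^\eps(t),\psi^\eps_G(t)\rangle\to0$ at each $t\in(0,T_*)$ for which the cubic form
\begin{equation*}
\mathcal C_t(\xi)=\frac16\int_0^t\nabla^3V(q(s))\big[B(s)\xi,B(s)\xi,B(s)\xi\big]ds
\end{equation*}
is not identically zero. This covers all small $t>0$ if $\nabla^3V(q_0)\ne0$.

\noindent$(3)$ There is $C_*$, depending only on $d$ and $\|\nabla^2V\|_{L^\infty}$, such that for every $T>0$,
\begin{equation*}
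\sup_{t\in[0,T]}\|\psi^\eps(t)-\psi_G^\eps(t)\|_{L^2}\lesssim\eps^{\frac12-C_*(1-\alpha)(1+T)}.
\end{equation*}
\end{theorem}

The last point replaces the loss $e^{2\kappa t/\eps}$ by a power of $\kappa/\eps$. For $\alpha$ close to one, the Gaussian approximation thus holds through caustics, up to times of order $1/(1-\alpha)$.

\begin{remark}[Sharpness and scope]
The rates $\sqrt\kappa$ in \eqref{eq:mainW} and $1/L$ in \eqref{eq:mainH} cannot be improved in the class \eqref{eq:class}. Take $V=0$, and multiply a fixed even envelope by $e^{iy_1/h}$. By Galilean invariance, the mean momentum is $p_0+\sqrt\kappa e_1$, and $|\psi^\eps(t)|^2$ is symmetric about $q(t)+t\sqrt\kappa e_1$. Comparing mean momenta, and then the masses of a half-space, bounds the two distances from below by $\sqrt\kappa$ and $c/\sqrt L$.

Some restriction on $T$ is necessary. Take $V=|x|^2/2$, so that $T_c=T_*=\pi$, and a real radial Gaussian envelope. The solution of \eqref{eq:A} is then scalar, and oscillates periodically in a single well, starting from its minimum. It is equivalent to $\sqrt\theta\sin t$ on $(0,\pi)$ by Theorem~\ref{theo:main}, so its period tends to $\pi$. After one period the momentum spread is $\O(\sqrt\eps)$ again, and \eqref{eq:mainW} fails for $T>\pi$.

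We do not identify the profile for general envelopes after $T_*$, nor in the focusing case. There, our only result is Proposition~\ref{prop:spread}.
\end{remark}

\subsection{Content}

Section~\ref{sec:prelim} gathers modulated energy identities and the proof of Proposition~\ref{prop:spread}. Section~\ref{sec:layer} treats the initial layer, without any regularity of the underlying Euler flow. Its key point is that the maximal correlation between a regularized density and a Gaussian is a supersolution of the equation which governs the width of Gaussian solutions. Theorem~\ref{theo:main} and Corollary~\ref{cor:newton} are proved in Section~\ref{sec:general}, and Theorem~\ref{theo:gauss} in Section~\ref{sec:gauss}.

\subsection{Notations}

The parameter $\eps$ is always small, and we often omit it as a superscript. Constants implied by $\lesssim$, $\simeq$ and $\O$ are independent of $\eps$, and of $t$ in the bounded interval under consideration. For matrices, $|\cdot|$ is the operator norm. We denote by $\gamma_a$ the density of $aG$, and set $\gamma=\gamma_1$. Finally,
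\begin{equation*}
\Ent(f)=\int f\log f,\qquad H(f|g)=\int\Big(f\log\frac fg-f+g\Big)\ge0 .
\end{equation*}

\section{Preliminary results}\label{sec:prelim}

\subsection{Entropy and transport tools}

Pointwise convexity inequalities give
\begin{equation}\label{eq:young}
\|\sqrt f-\sqrt g\|_{L^2}^2\le H(f|g),\qquad\int fF\le H(f|g)+\int(e^F-1)g.
\end{equation}
For probability densities, we have
\begin{equation}\label{eq:tal}
\int|x|^2f\le4a^2\big(H(f|\gamma_a)+2^{d/2}\big),\qquad W_2(f,\gamma_a)^2\le2a^2H(f|\gamma_a).
\end{equation}
The first bound follows from \eqref{eq:young}, and the second is Talagrand's inequality. We also use Pinsker's inequality $\|f-g\|_{L^1}^2\le2H(f|g)$, and Gross's inequality
\begin{equation}\label{eq:gross}
\int F^2\log\Big(\frac{F^2}{\int F^2\gamma}\Big)\gamma\le2\int|\nabla F|^2\gamma.
\end{equation}
The latter implies $\Ent(|f|^2)\le a^2\|\nabla f\|_{L^2}^2-d\log a$ if $\|f\|_{L^2}=1$ and $a>0$. See \cite[Chapter~9]{Vi} for these inequalities. We need two further classical facts.

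\smallbreak
\noindent(T1) (Brenier, McCann; \cite[Theorems~2.12 and 4.8]{Vi}.) Let $n,\nu$ be probability densities with finite second moments. There is a convex $\varphi$ such that $\nabla\varphi$ pushes $n$ to $\nu$, and this coupling maximizes the mean of $x\cdot y$. Moreover $n=\nu(\nabla\varphi)\det\nabla^2_{\rm ac}\varphi$ holds $n$-almost everywhere. Here $\nabla_{\rm ac}^2\varphi$ is the absolutely continuous part of the nonnegative matrix valued measure $\nabla^2\varphi$.

\smallbreak
\noindent(T2) (\cite[Theorem~8.3.1 and Proposition~8.1.8]{AGS}.) Let $n(t)$ be a weakly continuous curve of probability measures solving $\d_tn+\Div(nb)=0$, with $\|b(t)\|_{L^2(n(t))}$ bounded. Then $W_2(n(t),n(t'))\le\int_t^{t'}\|b\|_{L^2(n)}$ for $t\le t'$. If $b$ is $C^1$, its flow is defined on the whole time interval for $n(0)$-almost every initial point, and pushes $n(0)$ to $n(t)$.

\subsection{Cauchy problem and conservation laws}

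By \cite[Proposition~1.3]{CF}, for data in $\Sigma$, \eqref{eq:nls} has a unique solution in $L^\infty_{\rm loc}(\R;\Sigma)\cap C(\R;L^2)$. It conserves the mass and the energy $\frac12\|\eps\nabla\psi\|_{L^2}^2+\int V|\psi|^2+\kappa\Ent(|\psi|^2)$. In fact $\psi\in C(\R;\Sigma)$. Indeed, $\psi$ is weakly continuous in $\Sigma$, the norm $\|x\psi\|_{L^2}$ is continuous by the virial identity, and $\Ent(|\psi|^2)$ is continuous by interpolation. Conservation of energy then makes $\|\nabla\psi\|_{L^2}$ continuous.

We work in the moving frame. With $\mathcal S(t)=\int_0^t(\frac12|p|^2-V(q))$, the function $\phi(t,x)=\psi(t,q(t)+x)e^{-i(\mathcal S(t)+p(t)\cdot x)/\eps}$ solves \eqref{eq:nls} with $V$ replaced by
\begin{equation*}
U(t,x)=V(q(t)+x)-V(q(t))-x\cdot\nabla V(q(t)),\qquad|\nabla U|\lesssim|x|.
\end{equation*}
Let $\rho=|\phi|^2$, $J=\eps\IM(\bar\phi\nabla\phi)$, and $\mathcal E=\frac12\|\eps\nabla\phi\|_{L^2}^2+\kappa\Ent(\rho)$. Then
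\begin{equation}\label{eq:laws}
\begin{gathered}
\d_t\rho+\Div J=0,\qquad\d_tJ+\Div\mathbb S=-\rho\nabla U,\qquad\dot{\mathcal E}=-\int J\cdot\nabla U,\\
\text{where}\quad\mathbb S=\eps^2\RE(\nabla\phi\otimes\nabla\bar\phi)-\frac{\eps^2}4\nabla^2\rho+\kappa\rho I.
\end{gathered}
\end{equation}
The first two identities hold in the sense of distributions. To check the second one, mollify the equation in $x$. If $\mathcal F\in L^2_{\rm loc}$ is its right hand side, the force term is $2\RE(\bar{\mathcal F}\nabla\phi)-\nabla\RE(\bar\phi\mathcal F)$. It passes to the limit, where it equals $-\rho\nabla U-\kappa\nabla\rho$. The third identity follows from the conservation of energy and from the first two.

Let $U_k$ be the term of degree $k$ in the Taylor series of $U$ at $x=0$, and $U_{\ge3}=U-U_2$. The field $\nabla U_{\ge3}$ is Lipschitz and $\O(|x|^2)$. Hence, for any probability density $\rho_a$,
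\begin{equation}\label{eq:cubic}
\|\phi\nabla U_{\ge3}\|_{L^2}\lesssim\Big(\int|x|^4\rho_a\Big)^{1/2}+W_2(\rho,\rho_a).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Set $\mathcal I=\|x\phi\|_{L^2}^2+\|\eps\nabla\phi\|_{L^2}^2$ and
\begin{equation*}
\mathcal J=\tfrac12\mathcal I+\kappa\big(\Ent\rho(t)-\Ent\rho(0)\big).
\end{equation*}
Then $\mathcal J(0)\lesssim\eps$, and $\dot{\mathcal J}=\int J\cdot(x-\nabla U)\le C\mathcal I$. Also $\Ent\rho(0)=-\frac d2\log\eps+\O(1)$. If $\kappa>0$, use $H(\rho|\gamma_a)\ge0$ with $a^2=2\kappa$. If $\kappa<0$, use the consequence of \eqref{eq:gross} with $a^2=\eps^2/(4|\kappa|)$. In both cases $\mathcal J\ge\frac14\mathcal I-C|\kappa|\log(|\kappa|/\eps)$, and Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Modulated energies}

The next two identities are of a classical type; see \cite{LZ}, and \cite{CG} for Gaussian reference states. Let $\rho_a>0$ be a smooth density with Gaussian decay, and $v$ a smooth vector field. We assume that, locally uniformly in time, $\log\rho_a$ and $\d_t\log\rho_a$ grow at most quadratically, $v$, $\d_tv$ and $\nabla\log\rho_a$ grow at most linearly, and $\nabla v$, $\nabla^2v$ are bounded. Define $g$ and $F$ by
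\begin{equation*}
\d_t\rho_a+\Div(\rho_av)=2g\rho_a,\qquad\d_tv+v\cdot\nabla v+\nabla U+\kappa\nabla\log\rho_a=F,
\end{equation*}
and set
\begin{equation*}
D=-i\eps\nabla-v,\qquad K=\tfrac12\|D\phi\|_{L^2}^2,\qquad E=K+\kappa H(\rho|\rho_a).
\end{equation*}
Note that $\bar\phi D\phi=J-\rho v-\frac{i\eps}2\nabla\rho$. In particular, $\|\eps\nabla\sqrt\rho\|_{L^2}^2\le2K$.

\begin{lemma}\label{lem:mod1}
We have
\begin{equation*}
\dot E=-\RE\int\nabla v:D\phi\otimes\overline{D\phi}-\int(J-\rho v)\cdot F-\frac{\eps^2}4\int\nabla\rho\cdot\nabla\Div v-2\kappa\int(\rho-\rho_a)g.
\end{equation*}
\end{lemma}

\begin{proof}
Write $E=\mathcal E-\int v\cdot J+\int\rho(\frac12|v|^2-\kappa\log\rho_a)+\kappa\int(\rho_a-\rho)$. Since $\phi\in C(\R;\Sigma)$, a truncation allows us to test \eqref{eq:laws} against $v$, $|v|^2$ and $\log\rho_a$. With summation over repeated indices,
\begin{align*}
\frac d{dt}\int v\cdot J&=\int\big(\d_tv\cdot J+\eps^2\d_iv_j\RE(\d_i\phi\d_j\bar\phi)+\tfrac{\eps^2}4\nabla\rho\cdot\nabla\Div v+\kappa\rho\Div v-\rho v\cdot\nabla U\big),\\
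\frac d{dt}\int\rho\frac{|v|^2}2&=\int\big(\rho v\cdot\d_tv+J_iv_j\d_iv_j\big),\\
\frac d{dt}\int\rho\log\rho_a&=\int\big((J-\rho v)\cdot\nabla\log\rho_a-\rho\Div v+2g\rho\big).
\end{align*}
Add up, and use $\eps^2\RE(\d_i\phi\d_j\bar\phi)-J_iv_j=\RE(D_i\phi\overline{D_j\phi})+v_i(J_j-\rho v_j)$.
\end{proof}

For Theorem~\ref{theo:gauss} we need a functional which vanishes when $\phi$ equals the approximation. Let $\phi_a=\sqrt{\rho_a}e^{i\vartheta/\eps}$ be smooth, without zeros, and Gaussian outside a compact set. Define $\mathcal R=f-i\eps g$, with $f,g$ real, by
\begin{equation}\label{eq:res}
i\eps\d_t\phi_a+\frac{\eps^2}2\Delta\phi_a=(U+\kappa\log\rho_a-\mathcal R)\phi_a,
\end{equation}
and set $\tilde K=\frac{\eps^2}2\int\rho_a|\nabla(\phi/\phi_a)|^2$ and $\tilde E=\tilde K+\kappa H(\rho|\rho_a)$.

\begin{lemma}\label{lem:mod2}
Let $\kappa>0$. If $\nabla^2\vartheta\ge-\Lambda(t)I$ with $\Lambda\ge0$, then
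\begin{align}
\frac{d\tilde E}{dt}&\le2\Lambda\tilde K+\sqrt{2\tilde K}\,\|\phi\nabla\mathcal R\|_{L^2}+2\kappa\int(\rho+\rho_a)|g|,\label{eq:mod2}\\
\frac d{dt}\|\phi-\phi_a\|_{L^2}&\le\frac{2\kappa}\eps\sqrt{H(\rho|\rho_a)}+\frac1\eps\|\mathcal R\phi_a\|_{L^2}.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
Let $v=\nabla\vartheta$, $\omega=\frac\eps2\nabla\log\rho_a$, $\mathcal B=\frac\eps2\Div\omega+\frac12|\omega|^2$, and $\tilde D=D+i\omega$. Then $\tilde K=\frac12\|\tilde D\phi\|_{L^2}^2=K+\int\rho\mathcal B$. By \eqref{eq:res}, Lemma~\ref{lem:mod1} applies with the same $g$, and $F=\nabla(\mathcal B+f)$. The equation for $\rho_a$ gives
\begin{equation*}
(\d_t+v\cdot\nabla)\mathcal B=-\tfrac{\eps^2}4\Delta\Div v-\eps\Div((\nabla v)\omega)-\omega\cdot(\nabla v)\omega+\tfrac{\eps^2}2\Delta g+\eps\omega\cdot\nabla g.
\end{equation*}
We also have $\frac d{dt}\int\rho\mathcal B=\int\rho(\d_t+v\cdot\nabla)\mathcal B+\int(J-\rho v)\cdot\nabla\mathcal B$, and
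\begin{equation*}
\RE\big(\tilde D\phi\otimes\overline{\tilde D\phi}\big)=\RE\big(D\phi\otimes\overline{D\phi}\big)-\tfrac\eps2(\nabla\rho\otimes\omega+\omega\otimes\nabla\rho)+\rho\,\omega\otimes\omega.
\end{equation*}
Combining these with Lemma~\ref{lem:mod1}, we get
\begin{align*}
\frac{d\tilde E}{dt}={}&-\RE\int\nabla v:\tilde D\phi\otimes\overline{\tilde D\phi}-2\kappa\int(\rho-\rho_a)g\\
&-\int(J-\rho v)\cdot\nabla f-\eps\int\big(\tfrac\eps2\nabla\rho-\rho\omega\big)\cdot\nabla g.
\end{align*}
The last line equals $-\RE\int\bar\phi\tilde D\phi\cdot\nabla\bar{\mathcal R}$, and \eqref{eq:mod2} follows.

For \eqref{eq:L2}, we perform the usual $L^2$ estimate, and keep the intermediate step of the inequality of \cite{CH}:
\begin{align*}
\big|\IM\big((\bar z_1-\bar z_2)(z_1\log|z_1|^2-z_2\log|z_2|^2)\big)\big|&=2|\IM(\bar z_1z_2)|\,\big|\log|z_1|-\log|z_2|\big|\\
&\le2|z_1-z_2|\,\big||z_1|-|z_2|\big|.
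\end{align*}
This holds because $|\IM(\bar z_1z_2)|\le\min(|z_1|,|z_2|)|z_1-z_2|$. We conclude with \eqref{eq:young}.
\end{proof}

\section{The initial layer}\label{sec:layer}

As in \cite{CG}, let $\tau$ solve $\ddot\tau=1/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$. Then $\dot\tau^2=2\log\tau$, and $1+t\lesssim\tau(t)\lesssim(1+t)\sqrt{\log(2+t)}$ for all $t\ge0$. Set
\begin{equation*}
\tau_\eps(t)=\sqrt\eps\,\tau(t/h),\qquad t_1=\sqrt h.
\end{equation*}
Since $\log\frac1h\simeq L$, positive powers of $h$ are negligible compared with powers of $1/L$.

\begin{proposition}\label{prop:layer}
Assume \eqref{eq:super} and \eqref{eq:class}. The modulated energy associated with $\rho_a=\gamma_{\tau_\eps}$ and $v=(\dot\tau_\eps/\tau_\eps)x$ satisfies $E(t_1)\lesssim\kappa/L$.
\end{proposition}

Throughout this section we measure time in units of $h$, length in units of $\sqrt\eps$, and energy in units of $\kappa$, and we keep the same letters. Up to a gauge transform, this turns $(\eps,\kappa,\tau_\eps)$ into $(h,1,\tau)$, and gives $\phi(0)=u_0$ and $|\nabla U|\lesssim h^2|x|$. The time interval becomes $[0,h^{-1/2}]$. On this interval,
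\begin{equation}\label{eq:small}
h^2\tau(t)^2+\int_0^th^2\tau(1+\dot\tau)\lesssim hL.
\end{equation}
We also use the variable $\si=\log\tau\in[0,\si_1]$, where $\si_1\simeq L$. A prime denotes $d/d\si$. Our goal is to show that $E\lesssim1/\si_1$ at $\si=\si_1$.

\subsection{A priori estimates}

In Lemma~\ref{lem:mod1} we have $g=0$ and $F=\nabla U$. By \eqref{eq:tal},
\begin{equation*}
\Big|\dot E+2\frac{\dot\tau}\tau K\Big|\lesssim h^2\sqrt K\|x\phi\|_{L^2}\lesssim h^2\tau(1+E).
\end{equation*}
Also $E(0)\lesssim1$ by \eqref{eq:class}. Hence $E\lesssim1$, $\|x\phi\|_{L^2}\lesssim\tau$, and
\begin{equation}\label{eq:diss}
E(\si_+)+2\int_{\si_-}^{\si_+}K\,d\si\le E(\si_-)+ChL,\qquad0\le\si_-\le\si_+\le\si_1.
\end{equation}
It follows that $\|h\nabla\phi\|_{L^2}\lesssim1+\dot\tau$, so $\mathcal E=\O(1)$ by \eqref{eq:laws} and \eqref{eq:small}. Define $m$ by $\|x\phi\|_{L^2}^2=d\tau^2(1+2m)$. We expand $E$, and use $\int x\cdot J=\frac12\frac d{dt}\|x\phi\|_{L^2}^2$ and $\dot\tau^2=2\si$:
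\begin{equation*}
E=\mathcal E-2d\,\si(m'+m)+d\,m+\frac d2\log(2\pi e).
\end{equation*}
As $E$, $\mathcal E$ and $m$ are bounded, $m'+m=\O(1/\si)$. Therefore
\begin{equation}\label{eq:m}
|m|\lesssim\frac1{1+\si}.
\end{equation}

\subsection{A convexity inequality}

Only $K$ is dissipated in \eqref{eq:diss}, so another argument is needed for the entropy. We regularize with the logistic kernel
\begin{equation*}
\eta(x)=\prod_{j=1}^d\frac1{4\cosh^2(x_j/2)},\qquad\eta_\ell=\ell^{-d}\eta(\cdot/\ell).
\end{equation*}
It satisfies $|\nabla\eta|\le\sqrt d\,\eta$, and $|\nabla^k\eta|\lesssim\eta$ for each $k$. Given $0<\beta<1$, set
\begin{equation*}
\ell^2=\frac{dh^2}{16\beta},\qquad n=\rho*\eta_\ell.
\end{equation*}

\begin{lemma}\label{lem:lsi}
There is $C_1=C_1(d)\ge1$ such that $H(\rho|\gamma_\tau)\le H(n|\gamma_\tau)+C_1K/\beta$.
\end{lemma}

\begin{proof}
Let $\mathsf F$ be the normal distribution function, and let $\Psi$ act on each coordinate as $\log\frac{\mathsf F}{1-\mathsf F}$. Then $\Psi$ pushes $\gamma$ to $\eta$, and $|\nabla\Psi(y)|\lesssim1+|y|$. Apply \eqref{eq:gross} to $y\mapsto\sqrt\rho(x-\ell\Psi(y))$, and integrate in $x$:
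\begin{equation*}
\Ent(\rho)-\Ent(n)\le2\ell^2\|\nabla\sqrt\rho\|_{L^2}^2\int|\nabla\Psi|^2\gamma\le C_1\frac K\beta.
\end{equation*}
It remains to note that $n$ has a larger second moment than $\rho$.
\end{proof}

We attach three lengths to $n$:
\begin{equation*}
N=\frac{e^{-\Ent(n)/d}}{\sqrt{2\pi e}},\qquad c=\frac1d\max\E[Z\cdot G],\qquad r=\Big(\frac1d\int|x|^2n\Big)^{1/2}.
\end{equation*}
The maximum is over all couplings of $Z$, of law $n$, and $G$, of law $\gamma$. We have
\begin{equation}\label{eq:lengths}
W_2(n,\gamma_a)^2=d(r^2+a^2-2ac),\qquad H(n|\gamma_a)=d\Big(\log\frac aN+\frac{r^2-a^2}{2a^2}\Big).
\end{equation}
Talagrand's inequality with $a=N$, and the Cauchy--Schwarz inequality, give
\begin{equation*}
N\le c\le r.
\end{equation*}

\begin{lemma}\label{lem:convex}
The function $c$ is locally Lipschitz on $[0,\infty)$ and, in the sense of distributions,
\begin{equation*}
\ddot c\ge\frac{1-\beta}N-\|\phi\nabla U\|_{L^2}.
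\end{equation*}
\end{lemma}

For Euler flows with Lipschitz velocity, the second derivative of a Wasserstein distance was estimated by Carrillo, Choi and Tse \cite{CCT}. We follow their idea of carrying an optimal coupling along the flow. Testing a positive stress tensor against a Brenier map is the device of Serre \cite{Se}. The tensor $\mathbb S$ has no sign, and the regularization serves to make it positive.

\begin{proof}
\emph{Step 1: positivity.} Let $j=J*\eta_\ell$, $b=j/n$, and $P=\mathbb S*\eta_\ell-j\otimes j/n$. The field $b$ is $C^1$, and \eqref{eq:laws} gives
\begin{equation}\label{eq:coarse}
\d_tn+\Div(nb)=0,\qquad n(\d_tb+b\cdot\nabla b)=-\Div P-(\rho\nabla U)*\eta_\ell.
\end{equation}
Let $e$ be a unit vector. Almost everywhere, $h^2|\d_e\phi|^2=h^2(\d_e\sqrt\rho)^2+(J\cdot e)^2/\rho$, all terms being zero where $\rho=0$. By the Cauchy--Schwarz and Young inequalities,
\begin{equation*}
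\frac{(j\cdot e)^2}n\le\frac{(J\cdot e)^2}\rho*\eta_\ell,\qquad
\frac{h^2}4\d_e^2n=\frac{h^2}2(\sqrt\rho\,\d_e\sqrt\rho)*\d_e\eta_\ell\le h^2(\d_e\sqrt\rho)^2*\eta_\ell+\beta n.
\end{equation*}
Therefore
\begin{equation}\label{eq:P}
P\ge(1-\beta)nI.
\end{equation}
Let $k=|h\nabla\phi|^2*\eta_\ell$. With constants depending on $\ell$, we have $|\nabla^in|\le Cn$ for $i\le3$, and $|j|+|\nabla j|\le C\sqrt{nk}$. Hence $|P|+|\nabla P|\le C(n+k)$, and $P$ is bounded in $W^{1,1}$, locally in time. Since $n|b|^2\le k$, (T2) applies. In particular, $c$ is locally Lipschitz.

\emph{Step 2: transport of the coupling.} Let $Z(t)$ be the flow of $b$, viewed as a random variable on $(\R^d,n(0))$. Its law is $n(t)$. By \eqref{eq:coarse}, $\ddot Z\in L^\infty_{\rm loc}(dt;L^1(n(0)))$. Let $\nu$ be the normalized restriction of $\gamma$ to the ball of radius $R$, and define $c_R$ like $c$, with $\nu$ in place of $\gamma$. By (T1),
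\begin{equation*}
c_R(t)=\frac1d\max_\zeta\E[Z(t)\cdot\zeta],
\end{equation*}
where $\zeta$ ranges over the random variables on $(\R^d,n(0))$ with law $\nu$. The maximum is attained at $\zeta_t=\nabla\varphi_t(Z(t))$, where $\varphi_t$ is convex on $\R^d$ and $|\nabla\varphi_t|\le R$.

The second derivatives of the functions $t\mapsto\E[Z(t)\cdot\zeta]$ are bounded by $R\,\E|\ddot Z|$. So $c_R$ is semiconvex, and the measure $\ddot c_R$ is bounded from below by its absolutely continuous part. Almost every $t$ is both a point of twice differentiability of $c_R$, and a Lebesgue point of $\ddot Z$ in $L^1(n(0))$. For such a $t$, the function $s\mapsto d\,c_R(s)-\E[Z(s)\cdot\zeta_t]$ is nonnegative and vanishes at $s=t$. Taking second differences, we obtain
\begin{equation*}
d\,\ddot c_R(t)\ge\E[\ddot Z(t)\cdot\zeta_t]\ge-\int\Div P\cdot\nabla\varphi_t-\sqrt d\,\|\phi\nabla U\|_{L^2}.
\end{equation*}
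In the last term we used $\int n|\nabla\varphi_t|^2=\int|y|^2\nu\le d$.

\emph{Step 3: the Monge--Amp\`ere equation.} As $P\in W^{1,1}\cap C^1$ and $\nabla\varphi_t$ is bounded, we may integrate by parts with a cutoff, and then remove the cutoff. We use \eqref{eq:P}, the arithmetic-geometric mean inequality, (T1), and Jensen's inequality:
\begin{align*}
-\frac1d\int\Div P\cdot\nabla\varphi_t&\ge\frac{1-\beta}d\int n\tr\nabla^2_{\rm ac}\varphi_t\ge(1-\beta)\int n\Big(\frac n{\nu(\nabla\varphi_t)}\Big)^{1/d}\\
&\ge(1-\beta)e^{(\Ent(n)-\Ent(\nu))/d}.
\end{align*}
When $R\to\infty$, we have $\Ent(\nu)\to-\frac d2\log(2\pi e)$ and $W_2(\nu,\gamma)\to0$. Thus $c_R\to c$ locally uniformly, and the lemma follows.
\end{proof}

\subsection{Decay of the modulated energy}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Let $S\ge S_0:=4C_1$ satisfy $2S+1\le\si_1$, and choose $\beta=2C_1/S$. All constants below are independent of $S$. Write
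\begin{equation*}
r^2=\tau^2(1+2\bar m),\qquad c=\tau(1+z).
\end{equation*}
Since $\ell\lesssim1$, we have $\bar m=m+\O(e^{-2\si})$, so $\bar m$ satisfies \eqref{eq:m}. From $c\le r$ we get $z\le\bar m$. Moreover $\Ent(n)\le\Ent(\rho)\le E-d\log\tau$. Hence
\begin{equation*}
\tau\lesssim N\le c\lesssim\tau.
\end{equation*}

Introduce
\begin{equation*}
Q=\dot\tau(\dot c-\dot\tau)-z=2\si(z'+z)-z.
\end{equation*}
A direct computation gives $\dot Q=\frac{\dot\tau}\tau(\tau\ddot c+\frac c\tau-2)$. We apply Lemma~\ref{lem:convex}, then \eqref{eq:small} and the inequality $x-1\ge\log x$. In the sense of measures,
\begin{equation}\label{eq:Q}
Q'\ge\frac\tau N+\frac c\tau-2-C\beta-ChL\ge\log\frac cN-\frac CS,\qquad\text{where }\log\frac cN\ge0.
\end{equation}
Since $\dot\tau(0)=0$, we have $Q(0^+)=-z(0)\ge-C$. Thus $Q\ge-C$ on $[0,2S+1]$, that is, $z'+z\ge-C/\si$. Integrating from $\si=1$, and recalling that $z\le\bar m$, we find $|z|\lesssim1/(1+\si)$ on $[0,2S+1]$. Consequently,
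\begin{equation*}
\int_{2S}^{2S+1}Q\,d\si=\big[2\si z\big]_{2S}^{2S+1}+\int_{2S}^{2S+1}(2\si-3)z\,d\si=\O(1).
\end{equation*}
Going back to \eqref{eq:Q}, we infer $\int_0^{2S}\log(c/N)\,d\si\lesssim1$. By \eqref{eq:lengths},
\begin{equation*}
H(n|\gamma_\tau)=d\Big(\log\frac cN-\log(1+z)+\bar m\Big),\qquad\text{so}\qquad\int_S^{2S}H(n|\gamma_\tau)\,d\si\lesssim1.
\end{equation*}

We now combine this bound with Lemma~\ref{lem:lsi}, in which $C_1/\beta=S/2$, and use \eqref{eq:diss} twice:
\begin{equation*}
SE(2S)\le C+\int_S^{2S}E\,d\si\le C+\Big(1+\frac S2\Big)\int_S^{2S}K\,d\si\le C+\frac S4E(S).
\end{equation*}
In other words, $2SE(2S)\le2C+\frac12SE(S)$. By induction, $SE(S)\lesssim1$ for all $S=2^jS_0\le\si_1-1$. We take the largest such $S$, and conclude from \eqref{eq:diss} that $E(\si_1)\lesssim1/\si_1$.
\end{proof}

\section{Supercritical case: general envelopes}\label{sec:general}

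We return to the original units, and write $\delta=\sqrt\theta$, so that $\kappa/\delta=\delta/L$. The two parts of Theorem~\ref{theo:main} are proved together. In case (1), we set $\tilde U=U$ and $\Lambda_3=\|\nabla^3V\|_{L^\infty}$. In case (2), we set $\tilde U=U_2$ and $\Lambda_3=0$. Let
\begin{equation*}
\d_t^2\tilde X=-\nabla\tilde U(t,\tilde X),\qquad\tilde X(0,\xi)=0,\quad\d_t\tilde X(0,\xi)=\xi.
\end{equation*}
Thus $\tilde X=X$ in case (1), and $\tilde X=B(t)\xi$ in case (2). In both cases, the assumption on $T$ gives $|(\d_\xi\tilde X)^{-1}|\lesssim1/t$ on $(0,T]$.

\subsection{Approximate solution}

\begin{lemma}\label{lem:tau}
For $t\in[t_1,T]$,
\begin{equation*}
\tau_\eps\simeq\delta t,\qquad|\dot\tau_\eps-\delta|\lesssim\frac\delta L(1+|\log t|),\qquad|\tau_\eps-\delta t|\lesssim\frac\delta L.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\dot\tau_\eps^2=\kappa\log(\tau_\eps^2/\eps)=\delta^2+2\kappa\log(\tau_\eps/\delta)$. Hence $\dot\tau_\eps\le\delta+\tau_\eps/L$, which gives $\tau_\eps\lesssim\sqrt\eps+\delta t\lesssim\delta t$. For $t\ge t_1/2$, we have $\dot\tau_\eps^2=2\kappa\log\tau(t/h)\gtrsim\kappa L$. This gives the lower bound on $\tau_\eps$. The second estimate follows from $|\dot\tau_\eps-\delta|\le|\dot\tau_\eps^2-\delta^2|/\delta$. The third follows by integration, since $t_1\lesssim1/L$.
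\end{proof}

We now connect the Gaussian expansion of Section~\ref{sec:layer} with the classical flow. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $t\in[t_1,T]$, define $Y(t,y)=b(t)y+\Xi(t,y)$, where
\begin{equation*}
b=\tau_\eps+\chi\Big(\frac{2t}{t_0}\Big)(\delta t-\tau_\eps),\qquad\Xi=\chi\Big(\frac t{t_1}\Big)\big(\tilde X(t,\delta y)-t\delta y\big).
\end{equation*}
By Lemma~\ref{lem:tau}, $0\le\dot b\lesssim\delta$, and $b\simeq\delta t$ with constants independent of $t_0$. We have $\Xi(t,0)=0$. The variational equations for $\tilde X$ give, for $k=0,1,2$,
\begin{equation*}
|\d_t^k\d_y\Xi|\lesssim\delta t^{3-k},\qquad|\d_t^k\d_y^2\Xi|\lesssim\Lambda_3\delta^2t^{4-k}.
\end{equation*}
Thus $\d_yY=b(I+\O(t^2))$, while $Y=\tilde X(t,\delta y)$ for $t\ge t_0$. It suffices to prove the theorem for small $t_0$. We may therefore assume that, on $[t_1,T]$,
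\begin{equation}\label{eq:Y}
|\d_yY|\lesssim\delta t,\qquad|(\d_yY)^{-1}|\lesssim\frac1{\delta t}.
\end{equation}
By Hadamard's theorem, $Y(t,\cdot)$ is a diffeomorphism of $\R^d$. Let $\rho_a$ be the law of $Y(t,G)$, and $v=\d_tY\circ Y^{-1}$. This pair satisfies the assumptions of Lemma~\ref{lem:mod1}, with $g=0$. At $t=t_1$, it is the pair of Proposition~\ref{prop:layer}.

\begin{lemma}\label{lem:app}
On $[t_1,T]$, we have $|\nabla v|\lesssim1/t$, $\nabla v+\nabla v^T\ge-CI$, $|\nabla^2v|\lesssim\Lambda_3$, and
\begin{equation*}
\big|\big(F-\nabla(U-\tilde U)\big)(t,Y(t,y))\big|\lesssim\frac\delta L|y|+\kappa\Lambda_3.
\end{equation*}
\end{lemma}

\begin{proof}
The Jacobian matrix of $v$ is $\d_t\d_yY(\d_yY)^{-1}$. It equals $(\dot b/b)I+\O(t)$ for $t\le t_0$, and it is bounded for $t\ge t_0$. Differentiating once more gives $|\nabla^2v|\lesssim\Lambda_3t$.

From $\rho_a(Y)\det\d_yY=\gamma$, we get $(\nabla\log\rho_a)(Y)=-(\d_yY)^{-T}y+\O(\Lambda_3t^2)$. The quantity to be estimated is therefore
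\begin{equation*}
\big[\ddot b\,y-\kappa(\d_yY)^{-T}y\big]+\big[\d_t^2\Xi+\nabla\tilde U(t,Y)\big]+\O(\kappa\Lambda_3).
\end{equation*}
Consider the first bracket. For $t\le t_0/2$ we have $\ddot b=\kappa/b$, so it is $\O(\kappa t^2|y|/b)=\O(\delta|y|/L)$. For $t\ge t_0/2$, each of its two terms is $\O(\delta|y|/L)$, by Lemma~\ref{lem:tau} and \eqref{eq:Y}.

The second bracket is $\O(\delta t_1|y|)$ for $t\le2t_1$. For $t\ge2t_1$, it equals $\nabla\tilde U(t,Y)-\nabla\tilde U(t,\tilde X(t,\delta y))=\O(|b-\delta t||y|)$. In both cases it is $\O(\delta|y|/L)$.
\end{proof}

\subsection{Error estimate}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\tilde\rho$ be the image of $\rho$ under $Y^{-1}$, and $w=W_2(\tilde\rho,\gamma)$. Since $H(\tilde\rho|\gamma)=H(\rho|\rho_a)\le E/\kappa$, \eqref{eq:tal} and \eqref{eq:Y} yield
\begin{equation}\label{eq:w}
\int|y|^2\tilde\rho\lesssim1+\frac E\kappa,\qquad\theta w^2\le2LE,\qquad W_2(\rho,\rho_a)\lesssim\delta tw.
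\end{equation}
By Lemmas~\ref{lem:mod1} and \ref{lem:app}, and because $\eps\le\kappa$ and $\delta^2/L^2=\kappa/L$,
\begin{equation}\label{eq:gronwall}
\dot E\le C\big(K+\|\phi F\|_{L^2}^2+\eps^2\Lambda_3^2\big)\lesssim E+\frac\kappa L+\kappa^2\Lambda_3^2+\|\phi\nabla(U-\tilde U)\|_{L^2}^2.
\end{equation}
In case (1) the last term vanishes. Proposition~\ref{prop:layer} then gives $E\lesssim\kappa/L+\kappa^2\Lambda_3^2$ on $[t_1,T]$. For $t\ge t_0$ we have $\rho_a(t,x)=\rho^\eps_{\rm cl}(t,q(t)+x)$, so \eqref{eq:mainH} is proved.

We turn to the Wasserstein estimates. Let $\mathfrak e=\sqrt\kappa$ in case (1), and $\mathfrak e=\sqrt\kappa+\theta$ in case (2). By \eqref{eq:cubic}, \eqref{eq:w} and \eqref{eq:gronwall}, in both cases,
\begin{equation*}
\dot E\le C\big(E+\mathfrak e^2+t^2\theta w^2\big).
\end{equation*}
On $[t_1,L^{-2}]$, the last term is $\O(E)$ by \eqref{eq:w}. Hence $LE+\theta w^2\lesssim\mathfrak e^2$ at time $L^{-2}$.

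For later times, we use that $\tilde\rho$ solves a continuity equation with velocity $(\d_yY)^{-1}(J/\rho-v)\circ Y$. By (T2) and \eqref{eq:Y}, $|\dot w|\lesssim\sqrt K/(\delta t)$. Thus $\mathcal Z=t^{-1/2}E+\theta w^2$ satisfies
\begin{equation*}
\dot{\mathcal Z}\le C\big(t^{-3/4}\mathcal Z+t^{-1/2}\mathfrak e^2\big),\qquad\mathcal Z(L^{-2})\lesssim\mathfrak e^2.
\end{equation*}
The coefficients are integrable at $t=0$. Therefore
\begin{equation}\label{eq:final}
K+W_2(\rho,\rho_a)^2\lesssim\mathfrak e^2\qquad\text{on }[t_0,T].
\end{equation}

Let $\mathcal H$ be the Husimi function of $\phi$, that is, $\mathcal H^\eps$ translated by $-(q(t),p(t))$. Its position marginal is $\rho*g_\eps^2$, which lies at distance $\O(\sqrt\eps)$ from $\rho$. On $[t_0,T]$ the field $v$ is uniformly Lipschitz, so Plancherel's formula gives
\begin{equation*}
\iint|\xi-v(x)|^2\mathcal H=\iint\big|(-i\eps\nabla_{x'}-v(x))\big(g_\eps(x'-x)\phi(x')\big)\big|^2dx'dx\lesssim K+\eps.
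\end{equation*}
With \eqref{eq:final}, this shows that $\mathcal H$ lies at distance $\O(\mathfrak e)$ from the image of $\rho_a$ under $x\mapsto(x,v(x))$. That image is the law of $(\tilde X,\d_t\tilde X)(t,\delta G)$. This proves \eqref{eq:mainW}, and the Gaussian form of (2). The other form of (2) follows from
\begin{equation*}
(X,\d_tX)(t,\xi)=(B(t)\xi,\dot B(t)\xi)+\O(|\xi|^2).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
In all three cases, $\theta\to\Theta$. The first point follows from Proposition~\ref{prop:spread}. In the second case $\kappa\to0$, and we apply Theorem~\ref{theo:main}(1).

In the third case, the relative entropy in \eqref{eq:mainH} is bounded, and $\|\rho_{\rm cl}^\eps(t)\|_{L^\infty}\lesssim\theta^{-d/2}\to0$. Apply \eqref{eq:young} with $F=k\mathbf 1_{|x|\le R}$. This gives $\limsup_{\eps\to0}\int_{|x|\le R}|\psi^\eps(t)|^2\le C/k$ for every $k>0$.
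\end{proof}

\section{Supercritical case: Gaussian envelopes}\label{sec:gauss}

We now prove Theorem~\ref{theo:gauss}. Here $L\simeq\log\frac1\eps$, so $L^C$ and $e^{C\sqrt L}$ are smaller than any negative power of $\eps$.

\subsection{The Gaussian flow}

In the moving frame, $\psi_G^\eps$ becomes
\begin{equation*}
\phi_G=\sqrt{\rho_G}\exp\Big(\frac i\eps\big(\tfrac12x\cdot\Gamma(t)x+s(t)\big)\Big),
\end{equation*}
where $s$ is real, $\rho_G$ is the law of $A(t)G$, and $\Gamma=\dot AA^{-1}$. With $\mathsf C=AA^T$, the real matrix $A$ solves
\begin{equation}\label{eq:A}
\ddot A+\Omega A=\Big(\kappa\mathsf C^{-1}+\frac{\eps^2}4\mathsf C^{-2}\Big)A,\qquad A(0)=\sqrt\eps\,(2\RE a_0)^{-1/2},\quad\Gamma(0)=-\IM a_0.
\end{equation}
Equivalently, $\dot\Gamma+\Gamma^2+\Omega=\kappa\mathsf C^{-1}+\frac{\eps^2}4\mathsf C^{-2}$. Hence $\Gamma$ remains symmetric, and
\begin{equation}\label{eq:riccati}
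\dot\Gamma+\Gamma^2+\Omega\ge0.
\end{equation}
In this section we set $\ell(t)=\sqrt\eps+\sqrt\kappa\,t$.

\begin{lemma}\label{lem:A}
The solution of \eqref{eq:A} is global. On any interval $[0,T]$,
\begin{equation*}
|\dot A|+\eps|A^{-1}|\lesssim\delta,\qquad|A|\lesssim\sqrt L\,\ell\lesssim\delta,\qquad\int_0^T|\Gamma|\le C_0(1+T)L+\O(1),
\end{equation*}
where $C_0$ depends only on $d$ and $\|\nabla^2V\|_{L^\infty}$. If $T<T_*$, then moreover $\Gamma\ge-CI$ and $|A^{-1}|\lesssim1/\ell$.
\end{lemma}

\begin{proof}
We have $\|x\phi_G\|_{L^2}^2=\tr\mathsf C$ and $\|\eps\nabla\phi_G\|_{L^2}^2=\tr(\dot A\dot A^T)+\frac{\eps^2}4\tr\mathsf C^{-1}$. The proof of Proposition~\ref{prop:spread} applies to $\phi_G$. It yields global existence and the first bound. The second bound follows by integration.

Let $\omega_0^2=1+\|\nabla^2V\|_{L^\infty}$. On an interval $[t',t'+1/\omega_0]$, set $k=\omega_0\tan(\omega_0(t-t'))$ and $Q=A^T(\Gamma+k)A$. By \eqref{eq:riccati}, and since $\dot k=\omega_0^2+k^2$,
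\begin{equation*}
\dot Q\ge A^T(\Gamma+k)^2A=Q(A^TA)^{-1}Q.
\end{equation*}
Let $\nu=\eps^2/\theta$. We use $x^2(x^2+\nu^2)^{-1/2}\ge|x|-\nu$, and $\pm(\Gamma+k)\le A^{-T}\sqrt{Q^2}A^{-1}$:
\begin{align*}
\frac d{dt}\tr\arsinh\frac Q\nu&=\tr\big((Q^2+\nu^2)^{-1/2}\dot Q\big)\\
&\ge\tr\big((\sqrt{Q^2}-\nu)(A^TA)^{-1}\big)\ge|\Gamma+k|-C.
\end{align*}
Since $|Q|/\nu\lesssim(\theta/\eps)^2=e^{2L}$, the integral of $|\Gamma|$ over this interval is at most $4dL+\O(1)$. Summing over intervals proves the third bound.

Now let $T<T_*$. The matrix $\tilde A(s)=\eps^{-1/2}A(hs)$ solves $\d_s^2\tilde A=\tilde A^{-T}+\O(h^2)$, with $\tilde A(0)$ fixed and $\d_s\tilde A(0)=\O(h)$. So there are constants $s_0,s_1>0$ such that $|A^{-1}|\lesssim\eps^{-1/2}$ and $\dot\Gamma\gtrsim h^{-2}I$ on $[0,s_0h]$, and $\Gamma(s_0h)\ge(s_1h)^{-1}I$.

Let $B_h$ solve $\ddot B_h+\Omega B_h=0$, with $B_h(s_0h)=s_1hI$ and $\dot B_h(s_0h)=I$. Put $\hat t=t-s_0h+s_1h$. For $t\ge s_0h$, we have $\hat t\simeq t$, $B_h=\hat t(I+\O(t^2))$, and $\dot B_h=I+\O(t^2)$. Also $B_h\to B$ in $C^1([0,T])$. As $T<T_*$, the matrix $B_h$ is invertible on $[s_0h,T]$, and there $\dot B_hB_h^{-1}\ge(1/\hat t-C)I$. By \eqref{eq:riccati} and the Riccati comparison principle, $\Gamma\ge\dot B_hB_h^{-1}$. Finally, integrating $\frac d{dt}|Ay|^2=2Ay\cdot\Gamma Ay$ gives $|Ay|\gtrsim\sqrt\eps\,(t/h)|y|=\sqrt\kappa\,t|y|$.
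\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gauss}(3)]
We apply Lemma~\ref{lem:mod2} with $\phi_a=\phi_G$. Then $\mathcal R=U_{\ge3}$, $g=0$ and $\tilde E(0)=0$. Talagrand's inequality gives $W_2(\rho,\rho_G)^2\le2|A|^2\tilde E/\kappa\lesssim L\tilde E$. With \eqref{eq:cubic} and \eqref{eq:mod2}, we obtain
\begin{equation*}
\frac{d\tilde E}{dt}\le\big(2|\Gamma|+C\sqrt L\big)\tilde E+C\theta^2.
\end{equation*}
By Lemma~\ref{lem:A}, $\tilde E\lesssim\theta^2e^{2C_0(1+T)L+L}$. Since $\|U_{\ge3}\phi_G\|_{L^2}\lesssim\theta^{3/2}$, \eqref{eq:L2} yields
\begin{equation*}
\|\phi-\phi_G\|_{L^2}\lesssim\frac{\theta^{3/2}}\eps e^{C_0(1+T)L+L/2}=\sqrt\eps\,e^{(C_0(1+T)+2)L}.
\end{equation*}
It remains to note that $e^L\le\eps^{-2(1-\alpha)}$ for small $\eps$.
\end{proof}

\subsection{Construction of the correctors}

From now on, $T<T_*$. Let
\begin{equation*}
y=A^{-1}x,\qquad D_t=\d_t+\Gamma x\cdot\nabla,\qquad\mathcal L=\Delta-\mathsf C^{-1}x\cdot\nabla.
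\end{equation*}
Gradients are taken with respect to $x$, and $D_t$ is the time derivative at fixed $y$. For $\phi_a=\phi_Ge^{r+i\varphi/\eps}$, the residual $\mathcal R=f-i\eps g$ in \eqref{eq:res} is given by
\begin{equation}\label{eq:fg}
\begin{aligned}
f&=D_t\varphi+\big(2\kappa-\tfrac{\eps^2}2\mathcal L\big)r+\tfrac12|\nabla\varphi|^2-\tfrac{\eps^2}2|\nabla r|^2+U_{\ge3},\\
g&=D_tr+\tfrac12\mathcal L\varphi+\nabla\varphi\cdot\nabla r.
\end{aligned}
\end{equation}
The logarithm contributes only the linear term $2\kappa r$. For $k\ge1$, we define $(\varphi_k,r_k)$, with zero initial data, by
\begin{equation}\label{eq:hier}
\begin{aligned}
D_t\varphi_k+\big(2\kappa-\tfrac{\eps^2}2\mathcal L\big)r_k&=f_k:=-U_{k+2}-\frac12\sum_{i+j=k}\big(\nabla\varphi_i\cdot\nabla\varphi_j-\eps^2\nabla r_i\cdot\nabla r_j\big),\\
D_tr_k+\tfrac12\mathcal L\varphi_k&=g_k:=-\sum_{i+j=k}\nabla\varphi_i\cdot\nabla r_j,
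\end{aligned}
\end{equation}
where $i,j\ge1$. This is a linear differential system on the space of polynomials of degree at most $k+2$.

Let $\|\cdot\|$ and $\langle\cdot\rangle$ denote the norm in $L^2(\rho_G)$ and the mean with respect to $\rho_G$. In the variable $y$, the measure $\rho_G$ becomes $\gamma$. By equivalence of norms and Lemma~\ref{lem:A}, polynomials of bounded degree satisfy
\begin{equation}\label{eq:poly}
\begin{gathered}
\|P_1P_2\|\lesssim\|P_1\|\|P_2\|,\qquad\|\nabla P\|\lesssim\|P\|/\ell,\qquad\|\mathcal LP\|\lesssim\|P\|/\ell^2,\\
\|P-\langle P\rangle\|\lesssim\sqrt L\,\ell\,\|\nabla P\|,\qquad|P|\lesssim(1+|y|)^{\deg P}\|P\|.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:corr}
On $[0,T]$, $\|\varphi_k\|\lesssim L^{k+1/2}\ell^{k+2}$ and $\|r_k\|\lesssim(L\ell)^k$.
\end{lemma}

\begin{proof}
Let $\mathcal N(\varphi,r)^2=\|\nabla\varphi\|^2+4\kappa\|r\|^2+\eps^2\|\nabla r\|^2$, and $\mathcal N_k=\mathcal N(\varphi_k,r_k)$. We differentiate $\mathcal N_k^2$, using
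\begin{equation*}
\tfrac d{dt}\langle P\rangle=\langle D_tP\rangle,\qquad D_t\nabla=\nabla D_t-\Gamma\nabla,\qquad\langle P_1\mathcal LP_2\rangle=-\langle\nabla P_1\cdot\nabla P_2\rangle.
\end{equation*}
The terms which couple $\varphi_k$ and $r_k$ cancel. Since $\Gamma\ge-CI$, \eqref{eq:poly} gives
\begin{equation*}
\dot{\mathcal N}_k\le C\mathcal N_k+\mathcal N(f_k,g_k)\lesssim\mathcal N_k+(\sqrt L\,\ell)^{k+1}+\frac1\ell\sum_{i+j=k}\mathcal N_i\mathcal N_j.
\end{equation*}
As $\ell$ is increasing, induction yields $\mathcal N_k\lesssim L^k\ell^{k+1}$. This implies the bound on $r_k$, because $\ell\lesssim\sqrt\kappa$. By \eqref{eq:poly}, it also bounds $\varphi_k-\langle\varphi_k\rangle$. Finally,
\begin{equation*}
\Big|\frac d{dt}\langle\varphi_k\rangle\Big|=|\langle f_k\rangle-2\kappa\langle r_k\rangle|\lesssim L^{k+1/2}\ell^{k+2}+\sqrt\kappa\,L^k\ell^{k+1}.
\end{equation*}
We integrate in time, using $\sqrt\kappa\,t\le\ell$.
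\end{proof}

Let $\chi^\eps=1-\chi(|y|/L)$, with $\chi$ as in Section~\ref{sec:general}. For $n\ge2$, we take
\begin{equation*}
r=\chi^\eps\sum_{k=1}^nr_k,\qquad\varphi=\chi^\eps\sum_{k=1}^n\varphi_k.
\end{equation*}
Note that $D_t\chi^\eps=0$ and $|\nabla^j\chi^\eps|\lesssim\ell^{-j}$. We use Lemma~\ref{lem:corr}, \eqref{eq:hier}, \eqref{eq:poly}, and $\eps\le\ell^2\lesssim\kappa$. For $|y|\le2L$, they give
\begin{align*}
|\nabla^j\varphi_k|&\lesssim L^C\ell^{k+2-j},&|\nabla^jD_t\varphi_k|&\lesssim L^C\kappa\ell^{k-j},\\
|\nabla^jr_k|&\lesssim L^C\ell^{k-j},&|\nabla^jD_tr_k|&\lesssim L^C\ell^{k-j}.
\end{align*}
Therefore, on the whole space,
\begin{equation*}
|r|+|\nabla^2\varphi|+|g|\lesssim L^C\sqrt\kappa,\qquad|\mathcal R-U_{\ge3}|+|\nabla(\mathcal R-U_{\ge3})|\lesssim L^C\kappa.
\end{equation*}
For $|y|\le L$, most terms in \eqref{eq:fg} cancel by \eqref{eq:hier}. What remains are the products with $i+j>n$, and the Taylor remainder of $U$ of order $n+3$. For $|y|>L$, we use $|\nabla U_{\ge3}|\lesssim|x|\lesssim\delta|y|$. Altogether,
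\begin{equation}\label{eq:resbound}
|\nabla\mathcal R|\lesssim\kappa^{n/2}+\delta|y|\mathbf 1_{|y|>L},\qquad|\mathcal R|+|g|\lesssim\kappa^{n/2}+|y|^2\mathbf 1_{|y|>L}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:gauss}(1)]
We apply Lemma~\ref{lem:mod2}. We have $\tilde E(0)=0$, $\rho_a=\rho_Ge^{2r}\le2\rho_G$, and $\Gamma+\nabla^2\varphi\ge-CI$. The tails of $\rho$ are controlled by \eqref{eq:young}, with $F=\frac14|y|^2\mathbf 1_{|y|>L}$:
\begin{equation*}
\int_{|y|>L}|y|^2\rho\le4H(\rho|\rho_a)+\O(\eps^\infty).
\end{equation*}
Since $\delta^2H(\rho|\rho_a)\le L\tilde E$, \eqref{eq:mod2} and \eqref{eq:resbound} imply
\begin{equation*}
\frac{d\tilde E}{dt}\le C\sqrt L\,\tilde E+C\kappa^{1+n/2}.
\end{equation*}
Hence $H(\rho|\rho_a)\lesssim e^{C\sqrt L}\kappa^{n/2}$. We also have $\|\mathcal R\phi_a\|_{L^2}\lesssim\kappa^{n/2}$ and $\kappa e^{C\sqrt L}\lesssim1$. Thus \eqref{eq:L2} gives $\|\phi-\phi_a\|_{L^2}\lesssim\kappa^{n/4}/\eps$.
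\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gauss}(2)]
Fix $n\ge8/\alpha$, so that $\|\phi-\phi_a\|_{L^2}\lesssim\eps$. By Lemma~\ref{lem:corr},
\begin{equation*}
\|\phi_a-\phi_G\|_{L^2}\lesssim\|r\|+\frac1\eps\|\varphi\|\lesssim L\sqrt\kappa+\frac{\theta^{3/2}}\eps\lesssim\frac{\theta^{3/2}}\eps\simeq\eps^{3\alpha/2-1}|\log\eps|^{3/2}.
\end{equation*}
This proves the first assertion.

Now let $\alpha\le2/3$, so that $\theta^{3/2}/\eps\to\infty$. It is enough to argue along subsequences. By Lemma~\ref{lem:A}, $A/\delta$ is bounded in $W^{1,\infty}(0,T)$, and $A(0)/\delta\to0$. The right hand side of \eqref{eq:A} is $\O(\sqrt\kappa/t)$, and $\sqrt\kappa=o(\delta)$. Along a subsequence, we thus have $A/\delta\to BO$ uniformly, for some constant matrix $O$. Since $\|\rho-\rho_G\|_{L^1}\to0$, Theorem~\ref{theo:main}(2) shows that $B(t)OG$ and $B(t)G$ have the same law. So $O$ is orthogonal.

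By Lemma~\ref{lem:corr} and \eqref{eq:poly},
\begin{equation*}
\big\|\big(2\kappa-\tfrac{\eps^2}2\mathcal L\big)r_1\big\|\lesssim L\kappa^{3/2}=o(\theta^{3/2}),\qquad\|\varphi_k\|=o(\theta^{3/2})\quad\text{for }k\ge2.
\end{equation*}
We integrate the equation for $\varphi_1$ at fixed $y$, and obtain
\begin{equation*}
\theta^{-3/2}\varphi(t,A(t)y)\longrightarrow-\mathcal C_t(Oy)\qquad\text{in }C^2_{\rm loc}(\R^d).
\end{equation*}
On the other hand,
\begin{equation*}
\int\phi\,\bar\phi_G=\int e^{i\varphi(t,A(t)y)/\eps}\gamma(y)\,dy+o(1).
\end{equation*}
If $\mathcal C_t\not\equiv0$, the critical points of $y\mapsto\mathcal C_t(Oy)$ form a closed set of measure zero. We approximate $\gamma$ in $L^1$ by smooth functions with compact support outside this set. For each of them, one integration by parts shows that the integral is $\O(\eps/\theta^{3/2})$. Hence $\langle\psi^\eps(t),\psi^\eps_G(t)\rangle\to0$.
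\end{proof}

\end{document}
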